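\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\tf}{\tilde f}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title[Entropy of autoequivalences for surfaces with stops]{Entropy of autoequivalences of partially wrapped Fukaya categories of surfaces with stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional graded gentle algebra, not necessarily homologically smooth. We determine the categorical entropy $H_t(F)$, for all real $t$, of every autoequivalence $F$ of $\per(A)$ that acts on arcs as a graded mapping class. By a theorem of Opper, in characteristic zero this covers the whole derived Picard group. The entropy is the maximum of finitely many linear functions and of one logarithmic Perron--Frobenius eigenvalue for each pseudo-Anosov piece of the mapping class. This extends the formula of Chang, Elagin and Schroll for the Serre functor. Our estimates are sharp up to a bounded factor, so they also give the polynomial entropy. We deduce that the entropy is algebraic and that the shifting numbers are rational, and we decide exactly when the Gromov--Yomdin equality holds.
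\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{categorical entropy} of \cite{DHKK14} attaches a function $t\mapsto H_t(F)$ to an endofunctor $F$ of a triangulated category with a generator $G$. Its value at $0$ measures how many copies of $G$ are needed to build $F^NG$. Its dependence on $t$ records the degrees in which these copies occur.

Let $A$ be a finite dimensional graded gentle algebra with graded marked surface $(\Sigma,M,\eta)$. If $A$ is homologically smooth, then $\per(A)$ is the partially wrapped Fukaya category of this surface \cite{HKK17,LP20}. For smooth $A$, and $\Sigma$ not a disc, Chang, Elagin and Schroll \cite{CES25} proved that the Serre functor satisfies
\[
H_t(\mathbb S)=\max\{t,\ (1-\omega_1/m_1)t,\ \dots,\ (1-\omega_b/m_b)t\}.
\]
Here $m_i$ is the number of stops on the boundary component $\partial_i$ and $\omega_i$ is its winding number. For non-smooth $A$ they computed the variant $h_t(\mathbb S)$ defined by dimensions of Hom spaces, and left open whether it equals $H_t(\mathbb S)$. Ciborski \cite{C25} treated all autoequivalences of derived discrete algebras, and Wu and Zhang \cite{WZ26} have since answered the question of \cite{CES25} on the global dimension.

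The Serre functor only rotates the boundary of $\Sigma$. In this paper we treat arbitrary mapping classes. We call an autoequivalence $F$ \emph{geometric} if some power $F^m$ acts on a generating set of arcs as a graded mapping class $\phi$ (Definition~\ref{def:geometric}). By the work of Opper \cite{O25}, in characteristic zero every element of the derived Picard group is geometric; see Remark~\ref{rem:opper}.

To state the main result, enlarge $m$ so that $\phi$ is in Nielsen--Thurston normal form. Then $\Sigma$ is cut into identity pieces, pseudo-Anosov pieces and annuli, the last including collars of the $\partial_i$. We extract the following finite data.
\begin{itemize}
\item Each annulus $C$ has a twist number $k_C$ and a winding number $\omega_C$.
\item Each $\partial_i$, and each of the two sides of an annulus $C$, has an integer \emph{local shift}, written $s_i$ and $s_C^\pm$ (Proposition~\ref{prop:shifts}). Let $\mathcal L$ be the set of these integers.
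\item Each pseudo-Anosov piece $S$ has a cohomology class $\xi_S$, the difference between $\eta$ and the unstable foliation. The transition matrix of a lift of $\phi$ to the cyclic cover defined by $\xi_S$ is a matrix $B_S(q)$ over $\Z_{\ge0}[q^{\pm1}]$ (Definition~\ref{def:matrix}). Let $\rho_S(t)$ be the spectral radius of $B_S(e^t)$.
\end{itemize}

\begin{theoremintro}\label{thm:1}
Let $A$ be a finite dimensional graded gentle algebra and $F$ a geometric autoequivalence of $\per(A)$. For every $t\in\R$,
\[
H_t(F)=h_t(F)=\frac1m\max\Bigl(\{st: s\in\mathcal L\}\cup\{\log\rho_S(t): S\text{ pseudo-Anosov}\}\Bigr).
\]
More precisely, up to factors bounded above and below independently of $N\geq1$,
\[
\delta_t(A,F^NA)\ \asymp\ \sum_{n}\dim\Hom(A,F^NA[n])\,e^{-nt}\ \asymp\ N^{p(t)}e^{NH_t(F)}.
\]
Here $p(t)=1$ if some annulus $C$ satisfies $k_C\ne0$, $t\omega_C=0$ and $ts_C^-=mH_t(F)$, and $p(t)=0$ otherwise.
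\end{theoremintro}

Thus $p(t)$ is the polynomial entropy in the sense of \cite{FFO21}. For $F=\mathbb S$ we recover the formula above and extend it to non-smooth algebras (Example~\ref{ex:serre}).

It is asked in \cite[Section 4.1]{DHKK14} whether $e^t$ and $e^{H_t(F)}$ always satisfy a polynomial relation over $\mathbb Q$. Fan \cite{F26} recently showed that this fails for abelian varieties, where the shifting numbers $\lim_{t\to\pm\infty}H_t(F)/t$ of \cite{FF23} can be transcendental. For surfaces with stops the answer is positive.

\begin{theoremintro}\label{thm:2}
In the situation of Theorem~\ref{thm:1} the following hold.
\begin{enumerate}
\item $H_0(F)=\frac1m\log\lambda$, where $\lambda$ is the largest stretch factor of a pseudo-Anosov piece, or $1$ if there is none.
\item There is $P\in\Z[q^{\pm1}][y]$, monic in $y$, with $P(e^t,e^{H_t(F)})=0$ for all $t$.
\item Both shifting numbers of $F$ are rational.
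\item The function $\log\rho_S$ is affine if $\xi_S=0$, and strictly convex otherwise.
\end{enumerate}
\end{theoremintro}

A Gromov--Yomdin equality for the Serre functor of an ungraded gentle algebra is proved in \cite[Theorem 4]{CES25}. In general its validity is a question of parity. Let $\rho([F])$ be the spectral radius of $F$ on $K_0(\per(A))$.

\begin{theoremintro}\label{thm:3}
For geometric $F$ one has $H_0(F)\ge\log\rho([F])$. Equality holds if and only if either there is no pseudo-Anosov piece, or some piece $S$ of maximal stretch factor has $\xi_S\equiv0\pmod 2$.
\end{theoremintro}

Example~\ref{ex:braid} gives an ungraded gentle algebra on an acyclic quiver with six vertices, and an autoequivalence with $\rho([F])=1$ and
\[
\cosh H_t(F)=\cosh t+\tfrac12 .
\]

Let us describe other related work. The equality $H_0=\log\lambda$ for pseudo-Anosov maps on the $\Z/2$-graded Fukaya category of a closed surface is in \cite{DHKK14}. Pseudo-Anosov autoequivalences of other categories are studied in \cite{BL23,K23}. Heng \cite{He23}, using the automata of \cite{BDL20}, computed mass growth for rank two braid group actions by matrices depending on $t$. The matrices $B_S(q)$ are specialisations of those behind McMullen's Teichm\"uller polynomial \cite{M00}, and Theorem~\ref{thm:2}(4) parallels his convexity results. The parity condition in Theorem~\ref{thm:3} parallels the work of Band and Boyland on the Burau representation \cite{BB07}.

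Our proof turns complexity into a weighted length in a tree. The weight is given by the winding number, which is a function on homotopy classes \cite{Ch72} and is additive up to a bounded error, like a counting quasimorphism of Brooks. We compute the growth of this length in each piece, and then show that no contribution cancels when the pieces are put together.

\section{Preliminaries}

\subsection{Entropy}
For objects $E,E'$ of a triangulated category, the \emph{complexity} $\delta_t(E,E')$ is the infimum of $\sum_je^{d_jt}$ over all towers of triangles with factors $E[d_j]$ whose total object has $E'$ as a direct summand. For $E\in\per(A)$ put
\[
\epsilon_t(E)=\sum_n\dim\Hom(A,E[n])\,e^{-nt}=\sum_n\dim H^n(E)\,e^{-nt}.
\]
The two entropies are
\[
H_t(F)=\lim_{N\to\infty}\tfrac1N\log\delta_t(A,F^NA),\qquad
h_t(F)=\lim_{N\to\infty}\tfrac1N\log\epsilon_t(F^NA).
\]

We fix $t$. Constants in $\lesssim$, $\asymp$ and $O(1)$ never depend on $N$, but may depend on $t$, $F$ and on points or paths that have been fixed. An estimate is \emph{uniform} if its constants are also independent of the points and paths in it.

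Complexity is invariant under equivalences and satisfies $\delta_t(E,E'')\le\delta_t(E,E')\delta_t(E',E'')$ \cite{DHKK14}. Long exact sequences give $\epsilon_t(E')\le\delta_t(E,E')\epsilon_t(E)$. Hence, for an autoequivalence $F$ and any generator $G$,
\begin{equation}\label{eq:generator}
\delta_t(A,F^NG)\asymp\delta_t(A,F^NA),\qquad \epsilon_t(F^NG)\asymp\epsilon_t(F^NA).
\end{equation}

\subsection{Graded marked surfaces and graded gentle algebras}
Let $A=kQ/I$ be a connected finite dimensional graded gentle algebra over a field $k$. We use the model of \cite{HKK17,LP20,OPS18} in the conventions of \cite[Section 1]{CES25}, except that each interior stop is replaced by an \emph{unmarked} boundary circle. Such circles are absent exactly when $A$ is homologically smooth.

So $\Sigma$ is a compact oriented surface. Its \emph{marked} boundary components $\partial_1,\dots,\partial_b$ carry stops alternating with the points of a set $M_\circ$, called $\circ$-points. The algebra $A$ corresponds to an admissible dissection $\Delta$ by arcs between $\circ$-points, and $\Sigma$ deformation retracts onto the union of these arcs. The dual dissection $\Delta^*$ cuts $\Sigma$ into polygons, each containing one $\circ$-point. We choose a metric in which the line field $\eta$ is orthogonal to $\Delta^*$.

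A \emph{phase} of an immersed path is a continuous real function $\theta$ such that $\pi\theta$ is, modulo $\pi$, the anticlockwise angle from $\eta$ to the tangent line. The \emph{winding number} $\wind_\eta(c)$ of an immersed closed curve $c$ is the total increment of a phase. We put $\omega_i=\wind_\eta(\partial_i)$, with $\Sigma$ on the left of $\partial_i$.

A \emph{graded arc} will always mean a simple non-contractible arc $\gamma$ between $\circ$-points, transverse to $\partial\Sigma$, together with a phase. Isotope $\gamma$ so that it meets $\Delta^*$ minimally and orthogonally. Let it cross $\ell_1^*,\dots,\ell_r^*$ in this order, with phases $d_1,\dots,d_r\in\Z$. (These are the negatives of the gradings in \cite{CES25}.) The segment between the $j$-th crossing and the next determines a non-trivial, non-zero path $\sigma_j$ in $A$, and
\begin{equation}\label{eq:increment}
d_{j+1}-d_j=\begin{cases}|\sigma_j|-1&\text{if $\sigma_j$ goes from $\ell_j$ to $\ell_{j+1}$},\\ 1-|\sigma_j|&\text{if $\sigma_j$ goes from $\ell_{j+1}$ to $\ell_j$}.\end{cases}
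\end{equation}
Let $K$ bound the absolute values of these finitely many possible increments. The object of $\gamma$ is
\[
P_\gamma=\bigoplus_{j=1}^r Ae_{\ell_j}[d_j],
\]
with differential given by right multiplication by the $\sigma_j$. If one of these paths enters a summand and another leaves it, then the last arrow of the first and the first arrow of the second have product zero. The objects of the arcs of any admissible dissection generate $\per(A)$.

\subsection{Geometric autoequivalences and their normal forms}
A \emph{graded mapping class} is represented by an orientation preserving diffeomorphism $\phi$ that preserves the stops and the $\circ$-points, together with a homotopy from $\phi^*\eta$ to $\eta$. It acts on graded arcs. If $\phi$ is the identity near $\partial_i$, then it adds a fixed integer $s_i$ to all phases near $\partial_i$.

\begin{definition}\label{def:geometric}
An exact autoequivalence $F$ of $\per(A)$ is \emph{geometric} if there are $m\ge1$, a graded mapping class $\phi$ and an admissible dissection $\Delta'$ by graded arcs such that $F^{mN}P_\gamma\cong P_{\phi^N\gamma}$ for all $\gamma\in\Delta'$ and $N\ge0$.
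\end{definition}

\begin{remark}\label{rem:opper}
Suppose that $\operatorname{char}k=0$, or that $\operatorname{char}k\neq2$ and $A$ is homologically smooth. Opper \cite[Theorem A]{O25} shows that the derived Picard group is a split extension of the graded mapping class group, the projection being defined by the action on the objects of arcs. Thus every autoequivalence given by an invertible dg bimodule is geometric, and every graded mapping class occurs. We allow $\Delta'\ne\Delta$ because the kernel of the projection can deform the object of a boundary parallel loop into a band object, as happens for the Kronecker quiver. The proofs of Theorems~\ref{thm:1}--\ref{thm:3} do not use \cite{O25} and are valid over any field.
\end{remark}

Fix a geometric $F$. We may replace $(m,\phi)$ by $(nm,\phi^n)$, so we assume that $\phi$ is the identity near each $\partial_i$. Suppose that $\chi(\Sigma)<0$. By the Nielsen--Thurston theorem \cite{T88,FLP79}, after passing to a further power, $\phi$ is isotopic relative to $\bigcup\partial_i$ to a homeomorphism $f$ of the following form.

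The surface is the union of disjoint closed \emph{annuli}, which include a collar of each $\partial_i$, and of complementary \emph{pieces} of negative Euler characteristic. All of these are $\pi_1$-injective. The map $f$ preserves each of them and each of their boundary circles. On each piece, $f$ is the identity or is pseudo-Anosov.

If $\Sigma$ is an annulus with two marked boundary components, we regard it as a single annulus with no pieces. If $\Sigma$ is a disc, or an annulus with an unmarked component, we take $f=\mathrm{id}$, with no pieces and no annuli.

We use the following model of a pseudo-Anosov piece $S$. Collapsing each boundary circle to a point gives a closed half-translation surface, whose cone angles are at least $2\pi$ away from the collapsed points. On it $f$ is affine with derivative $\pm\mathrm{diag}(\lambda_S,\lambda_S^{-1})$, where $\lambda_S>1$. The boundary circles of $S$ are the circles of directions at the collapsed points, and we may assume that $f$ fixes the vertical directions in them. Let $S^\circ$ be the interior of $S$ without its cone points, and let $\widehat S$ be the compactification of $S^\circ$ by all circles of directions. Then $f$ is a diffeomorphism of $S^\circ$ and extends to a homeomorphism of $\widehat S$. Write $\mathcal F$ for the horizontal line field.

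There is a \emph{Markov partition} \cite{FLP79,BH95}. It consists of finitely many disjoint open rectangles $R_i\subset S^\circ$ with horizontal and vertical sides and with dense union. Each component of $f(R_i)\cap R_j$ has the full height of $f(R_i)$ and the full width of $R_j$, and the matrix counting these components is primitive. A horizontal segment is \emph{generic} if its leaf is non-singular and contains no segment of an $f^n$-image, $n\in\Z$, of a side of a rectangle. This excludes only countably many leaves.

On each boundary circle of an annulus, other than the $\partial_i$, choose a fixed point of $f$. If the circle bounds a pseudo-Anosov piece, choose a vertical direction. These points and the $\circ$-points are the \emph{base points}.

Let $X$ be the universal cover of $\Sigma$. For an annulus $C$, take a component of its preimage in $X$, a generator $g$ of its stabiliser, and lifted base points $x^-,x^+$ on its two sides. The lift of $f$ that fixes $x^-$ commutes with $g$ and sends $x^+$ to $g^{k_C}x^+$ for an integer $k_C$, the \emph{twist number}. Other base points on the same sides give the same number, because a lift that fixes one lifted base point on a side fixes all of them. Let $\omega_C$ be the winding number of the core of $C$, oriented by $g$.

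\section{Main results}

\subsection{Key technical results}
We first express both measures of size through the phases of an arc. This is where the difference between smooth and non-smooth algebras disappears.

\begin{lemma}\label{lem:size}
Uniformly in the graded arc $\gamma$, one has $\delta_t(A,P_\gamma)\asymp\epsilon_t(P_\gamma)\asymp\sum_{j=1}^re^{td_j}$.
\end{lemma}

\begin{proof}
The module $P_\gamma$ has a filtration with factors $Ae_{\ell_j}[d_j]$. Therefore
\[
\epsilon_t(P_\gamma)\le\epsilon_t(A)\,\delta_t(A,P_\gamma)\le\epsilon_t(A)\sum_je^{td_j},
\]
and it remains to bound $\epsilon_t(P_\gamma)$ from below.

Call an index $j$ \emph{good} in the following two cases, and define an element $z_j$ of the $j$-th summand.
\begin{enumerate}
\item[(i)] No component of the differential leaves the summand. Put $z_j=e_{\ell_j}$.
\item[(ii)] One component leaves it, and a path of length at least two enters it. Let $z_j$ be the last arrow of that path.
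\end{enumerate}
In both cases $z_j$ is a cocycle of degree $-d_j+O(1)$. In the basis of paths, its coefficient in every coboundary is zero. So the $z_j$ are linearly independent in cohomology, and $\epsilon_t(P_\gamma)\gtrsim\sum_{j\text{ good}}e^{td_j}$.

There is at least one index of type (i), and $|d_{j+1}-d_j|\le K$. It therefore suffices to bound the length of an interval without good indices. In such an interval all the $\sigma_j$ are arrows and there is no sink. Hence it is the union of at most two runs of equally directed arrows with consecutive products zero. Along such a run, $\gamma$ turns around a single stop or unmarked circle, crossing the successive arcs of $\Delta^*$ that end there. At a stop this allows at most $2|Q_0|$ crossings. Around an unmarked circle $\gamma$ cannot make two full turns: otherwise the endpoints of a lift of $\gamma$ would be linked with those of its translate by the loop around that circle, whereas $\gamma$ is simple. So all runs have bounded length.
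\end{proof}

The preimage of $\Delta$ in $X$ is a tree $T$ of bounded valence, whose vertices are the lifted $\circ$-points. Send each $x\in X$ to the vertex $v(x)$ of a lifted polygon containing it, equivariantly. This is a quasi-isometry. Let $[x,y]$ be the set of vertices on the geodesic from $v(x)$ to $v(y)$. Each inner vertex of this geodesic contributes an increment \eqref{eq:increment}, and we let $w(x,y)$ be their sum. The function $w$ is invariant under deck transformations, and
\begin{equation}\label{eq:quasi}
w(y,x)=-w(x,y),\qquad |w(x,y)+w(y,z)-w(x,z)|\le3K.
\end{equation}
Indeed, the three geodesics form a tripod, and all contributions away from its centre cancel.

Fix a vertex $o$ over $\partial_1$. Put $W(x)=w(o,x)$, and let $\nu$ be the measure that gives a vertex $u$ the mass $e^{tW(u)}$. By \eqref{eq:quasi} we have $W(y)-W(x)=w(x,y)+O(1)$ uniformly.

\begin{lemma}\label{lem:measure}
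\begin{enumerate}
\item[(a)] For each $R$ there is $C_R$ such that the $R$-neighbourhood of any set $Z$ of vertices has measure at most $C_R\,\nu(Z)$.
\item[(b)] If $c\colon[0,a]\to X$ is a quasi-geodesic path and $a\ge1$, then
\[
\nu[c(0),c(a)]\asymp\sum_{n\in\Z\cap[0,a]}e^{tW(c(n))}\asymp\int_0^ae^{tW(c(u))}\,du .
\]
The constants depend on $c$ only through its quasi-geodesic constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Balls of radius $R$ contain boundedly many vertices, and $W$ has bounded oscillation on them. This gives (a). By the Morse lemma, the set of vertices $v(c(n))$ is at bounded Hausdorff distance from $[c(0),c(a)]$. Each vertex occurs for boundedly many $n$. Now (b) follows from (a).
\end{proof}

An element $g\ne1$ of $\pi_1(\Sigma)$ has an axis in $T$. Let $\bar w(g)$ be the sum of the increments over one period of the axis, and put $\bar w(1)=0$. Then $\bar w$ is invariant under conjugation, and $\bar w(g^n)=n\bar w(g)$ for $n\in\Z$.

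\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item[(a)] Uniformly in $x$ and $g$, one has $w(x,gx)=\bar w(g)+O(1)$.
\item[(b)] If an immersed closed curve $c$ in the class of $g$ has an injective lift $\R\to X$, then $\wind_\eta(c)=\bar w(g)$.
\item[(c)] The function $\bar w$ is invariant under $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $g\neq1$. For a vertex $y$ on the axis, \eqref{eq:quasi} gives
\[
w(x,gx)=w(x,y)+w(y,gy)+w(gy,gx)+O(1)=w(y,gy)+O(1),
\]
which proves (a). A curve as in (b) lifts to an embedded curve in $X/\langle g\rangle$ that generates the fundamental group. The interior of this surface is an annulus. So any two such lifted curves are isotopic and have the same winding number. One of them crosses the polygons along the axis, and it has winding number $\bar w(g)$ by \eqref{eq:increment}. This proves (b). The diffeomorphism $\phi$ preserves winding numbers and the class of curves in (b), and it is isotopic to $f$. This proves (c).
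\end{proof}

Let $\tf$ be the lift of $f$ that fixes $o$. It permutes the vertices of $T$. Define
\[
W_N(x)=Ns_1+W(\tf^Nx),\qquad \Lambda_N(x,y)=e^{Ns_1t}\,\nu[\tf^Nx,\tf^Ny].
\]
The function $\Lambda_N$ is symmetric, and
\begin{equation}\label{eq:Lambda}
\Lambda_N(x,z)\le\Lambda_N(x,y)+\Lambda_N(y,z),\qquad \Lambda_N(x,y)\ge\Lambda_N(x,x)=e^{tW_N(x)}.
\end{equation}
By Lemma~\ref{lem:closed}(a),(c) we have
\begin{equation}\label{eq:deck}
W_N(gx)=W_N(x)+\bar w(g)+O(1).
\end{equation}

We say that $x$ and $y$ \emph{stay close} if the distance from $\tf^Nx$ to $\tf^Ny$ is bounded for $N\geq0$. In that case $W_N(x)=W_N(y)+O(1)$ and $\Lambda_N(x,y)\asymp e^{tW_N(x)}$. Two points of a lifted identity piece stay close, since there $\tf^N$ agrees with a deck transformation. So do two points on a boundary line of a lifted piece or annulus, since $f$ restricts to a homeomorphism of the circle below.

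\medskip
Now let $S$ be a pseudo-Anosov piece. The angle from $\eta$ to $\mathcal F$, divided by $\pi$, is a map $S^\circ\to\R/\Z$. Let $\xi_S\in H^1(S^\circ;\Z)=H^1(\widehat S;\Z)$ be its class. For an immersed closed curve $c$ in $S^\circ$,
\[
\xi_S(c)=\wind_\eta(c)-\wind_{\mathcal F}(c).
\]
This class is $f$-invariant. It suffices to check this on simple closed curves $c$, and $f$ clearly preserves $\wind_{\mathcal F}$. If $c$ is not contractible in $\Sigma$, then $\wind_\eta(fc)=\wind_\eta(c)$ by Lemma~\ref{lem:closed}. Otherwise $c$ and $fc$ bound discs on the same side, and their winding numbers are both $2$ or both $-2$.

Choose a continuous map $\vartheta\colon\widehat S\to\R/\Z$ representing $\xi_S$, and write $\int_\alpha d\vartheta$ for its increment along a path $\alpha$. By invariance, $\vartheta\circ f-\vartheta$ has a continuous lift $\mu\colon\widehat S\to\R$, unique up to adding an integer. It takes integer values at fixed points. With $\mu_N=\sum_{n=0}^{N-1}\mu\circ f^n$, every path $\alpha$ from $x$ to $y$ satisfies
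\begin{equation}\label{eq:birkhoff}
\int_{f^N\alpha}d\vartheta=\int_\alpha d\vartheta+\mu_N(y)-\mu_N(x).
\end{equation}

Let $\tS$ be a component of the preimage of $S$ in $X$, and let $Y$ be the completion of its interior in the flat metric. Each boundary line of $\tS$ becomes one \emph{added point} of $Y$. The space $Y$ is CAT(0) by the link condition \cite[Chapter II.5]{BH99}. Its geodesics are chains of straight segments that make angles at least $\pi$ on both sides at cone points.

\begin{lemma}\label{lem:flat}
The following hold uniformly.
\begin{enumerate}
\item[(a)] For $x,y\in\tS$ one has $d_Y(x,y)\lesssim d_X(x,y)+1$.
\item[(b)] A geodesic of $Y$ with no added point in its interior is a quasi-geodesic of $X$.
\item[(c)] A straight segment $\alpha$ of length at most $1$ has $\int_\alpha d\vartheta=O(1)$.
\item[(d)] If a generic horizontal segment $\alpha$ has a lift from $x$ to $y$, then $w(x,y)=\int_\alpha d\vartheta+O(1)$.
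\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(S)$ is a finitely generated subgroup of a free group, so it is undistorted in $\pi_1(\Sigma)$. It acts cocompactly on $\tS$ and isometrically on $Y$. This gives (a).

Choose small disjoint flat discs around the cone points and the collapsed points. Outside them, the flat metric is comparable with fixed Riemannian metrics on $\Sigma$ and $\widehat S$. A geodesic of length at most $1$ enters the discs boundedly often. Each visit consists of at most two straight segments, and each of these subtends an angle at most $\pi$ at the centre. So the geodesic has bounded diameter in $X$, and together with (a) this gives (b). For the same reason, a straight segment of length at most $1$ has a lift of bounded diameter to the universal cover of $\widehat S$. This gives (c).

For (d), let $J$ be the vertical midline of $R_1$. By primitivity there is $D$ such that every generic horizontal segment of length $D$ meets $J$. Segments of length at most $D$ satisfy (d), by (b) and (c).

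Suppose next that $\alpha$ starts and ends on $J$ and has the same direction at both ends. Modify its last part inside $R_1$ to obtain a smooth closed curve $c$ transverse to the vertical foliation. Then $\wind_{\mathcal F}(c)=0$. A lift of $c$ to $\tS$ is injective. Otherwise it would contain an embedded loop, transverse to the vertical foliation away from one corner. The indices of the singularities inside this loop would have sum at least $\frac12$, but all of them are negative. Hence Lemma~\ref{lem:closed} gives
\[
w(x,y)=\bar w(c)+O(1)=\xi_S(c)+O(1)=\int_\alpha d\vartheta+O(1).
\]

In general, let $z_0,\dots,z_n$ be the successive crossings of $\alpha$ with $J$, and let $z_j$ be the last one with the same direction as $z_0$. Then $z_{j+1},\dots,z_n$ all have the opposite direction. So $\alpha$ consists of at most two segments of the kind just treated and at most three segments of length at most $D$. Apply \eqref{eq:quasi}.
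\end{proof}

A \emph{staircase} is a finite chain of alternately vertical and generic horizontal segments, at least one of them horizontal. We require it to lie in $S^\circ$, except that its ends may be base points. Any two points of $\tS$ that lie over $S^\circ$ or over base points are joined by a lifted staircase. The ends of a lifted vertical segment stay close, by Lemma~\ref{lem:flat}(b).

\begin{proposition}\label{prop:shifts}
For every base point there is an integer $s$, its \emph{local shift}, such that each of its lifts $x$ satisfies $W_N(x)=Ns+O(1)$. Writing $s(x)$ for this integer, we have the following rules.
\begin{enumerate}
\item On $\partial_i$ one has $s=s_i$.
\item All base points of an identity piece have the same local shift.
\item The local shifts $s_C^\pm$ on the two sides of an annulus satisfy $s_C^+-s_C^-=k_C\omega_C$.
\item On a pseudo-Anosov piece, exactly one choice of $\mu$ agrees with $s$ at all base points.
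\end{enumerate}
For this choice, $W_N=\mu_N+O(1)$ on each lifted staircase, with one bound for all its points.
\end{proposition}

\begin{proof}
We compute $W_N(y)-W_N(x)$ in four situations.

First, let $x,y$ be the ends of a lift of a graded arc $\gamma$ from $\partial_i$ to $\partial_j$. The phases of $\phi^N\gamma$ at its ends are $Ns_i+O(1)$ and $Ns_j+O(1)$. An isotopy through arcs transverse to $\partial\Sigma$ changes each of them by less than $1$. In minimal position, the segment from an end to the nearest crossing is one of finitely many. So the first and last crossings of $\phi^N\gamma$ have phases
\begin{equation}\label{eq:ends}
d_1=Ns_i+O(1),\qquad d_r=Ns_j+O(1).
\end{equation}
Since $w(\tf^Nx,\tf^Ny)=d_r-d_1$, the difference is $N(s_j-s_i)+O(1)$.

Second, for two points of a lifted identity piece the difference is $O(1)$.

Third, let $x^\pm$ and $g$ be as in the definition of $k_C$. There are deck transformations $h_N$ with
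\begin{equation}\label{eq:annulus}
\tf^Nx^-=h_Nx^-,\qquad \tf^Nx^+=h_Ng^{Nk_C}x^+ .
\end{equation}
By Lemma~\ref{lem:closed} the difference is $Nk_C\omega_C+O(1)$.

Fourth, let $\alpha$ be part of one step of a staircase, with a lift from $x$ to $y$. Then $w(\tf^Nx,\tf^Ny)=\int_{f^N\alpha}d\vartheta+O(1)$. For horizontal $\alpha$ this is Lemma~\ref{lem:flat}(d). For vertical $\alpha$ both sides are bounded, by Lemma~\ref{lem:flat}(b),(c). Using \eqref{eq:birkhoff} and summing over the steps, we get
\[
W_N(y)-W_N(x)=\mu_N(y)-\mu_N(x)+O(1)
\]
with one bound for all $x,y$ on a given lifted staircase. For base points the right side is $N(\mu(y)-\mu(x))+O(1)$, and $\mu(x),\mu(y)$ are integers.

Any lifted base point is joined to $o$ by a finite chain of such pairs, and $W_N(o)=Ns_1$. So $s(x)$ exists and obeys (1)--(4). It is independent of the lift by \eqref{eq:deck}. For the last claim, join the staircase to a base point by another one.
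\end{proof}

Since $\Sigma$ is connected, these rules compute all local shifts from $s_1$. From now on $\mu$ is normalised as in (4).

\begin{definition}\label{def:matrix}
Choose a lift $\vartheta_i\colon R_i\to\R$ of $\vartheta$ on each rectangle. It is bounded, by Lemma~\ref{lem:flat}(c). The \emph{transition graph} has one edge $E$ from $i$ to $j$ for each component of $R_i\cap f^{-1}R_j$. On this component, $n_E=\vartheta_i+\mu-\vartheta_j\circ f$ is a constant integer. Put
\[
B_S(q)_{ij}=\sum_{E\colon i\to j}q^{n_E},
\]
and let $\rho_S(t)$ be the Perron--Frobenius eigenvalue of $B_S(e^t)$.
\end{definition}

Thus $B_S(q)$ is the transition matrix of the lift $(x,r)\mapsto(fx,r+\mu(x))$ of $f$ to the cover $\{(x,r)\in\widehat S\times\R: r\equiv\vartheta(x)\}$. Part (c) of the next lemma shows that $\rho_S$ is independent of the choices of $\vartheta$, the $\vartheta_i$ and the partition.

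\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(a)] If $x,y$ are the ends of a lift of a graded arc $\gamma$, then $\Lambda_N(x,y)\asymp\delta_t(A,P_{\phi^N\gamma})$.
\item[(b)] Let $x^\pm$ be lifted base points on the two sides of a lift of an annulus $C$. Then $\Lambda_N(x^-,x^+)\asymp Ne^{Nts_C^-}$ if $k_C\ne0$ and $t\omega_C=0$. Otherwise $\Lambda_N(x^-,x^+)\asymp e^{Nts_C^-}+e^{Nts_C^+}$.
\item[(c)] If $x,y$ are the ends of a lift of a generic horizontal segment $\alpha\subset S$, then
\[
\Lambda_N(x,y)\asymp\lambda_S^N\int_\alpha e^{t\mu_N}\asymp\rho_S(t)^N .
\]
\item[(d)] If $x,y$ are lifted base points in $\tS$, then $\Lambda_N(x,y)\lesssim\rho_S(t)^N$. In particular, $ts(x)\le\log\rho_S(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ be the vertex that follows the $j$-th crossing of the lift of $\phi^N\gamma$. Then $d_j=d_1+w(\tf^Nx,u)$. By \eqref{eq:ends} and Proposition~\ref{prop:shifts}(1) we have $d_1=W_N(x)+O(1)$. So $d_j=Ns_1+W(u)+O(1)$, with a bound independent of $j$. Apply Lemma~\ref{lem:size}.

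(b) If $k_C=0$, the points stay close. Otherwise the points $h_Ng^{nk_C}x^-$, for $0\le n\le N$, are the integer points of a quasi-geodesic with constants independent of $N$. By \eqref{eq:annulus} it runs from $\tf^Nx^-$ to within bounded distance of $\tf^Nx^+$. Lemmas~\ref{lem:measure} and~\ref{lem:closed} give
\[
\Lambda_N(x^-,x^+)\asymp\sum_{n=0}^Ne^{t(Ns_C^-+nk_C\omega_C)},
\]
and we sum the geometric progression.

(c) The first comparison follows from Lemma~\ref{lem:measure}(b), applied to the lift of $f^N\alpha$, together with Lemma~\ref{lem:flat}(b) and Proposition~\ref{prop:shifts}. Denote the middle term by $I_N(\alpha)$.

Suppose that $\alpha$ is a full crossing of $R_i$. By the Markov property it splits into subsegments indexed by the paths $E_1\cdots E_N$ in the transition graph that start at $i$. Each is mapped by $f^N$ onto a full crossing of a rectangle, so its length is $\asymp\lambda_S^{-N}$. On it $\mu_N=\sum_ln_{E_l}+O(1)$, by telescoping. Hence
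\[
I_N(\alpha)\asymp\sum_j\bigl(B_S(e^t)^N\bigr)_{ij}\asymp\rho_S(t)^N,
\]
where the last step uses a positive eigenvector.

A general $\alpha$ is covered by finitely many full crossings, and some $f^n\alpha$ contains one. Since $\mu$ is bounded, $I_N(f^n\alpha)\asymp I_N(\alpha)$ for this fixed $n$. Both bounds follow.

(d) Join $x$ to $y$ by a lifted staircase and use \eqref{eq:Lambda}. Horizontal steps are estimated in (c). A vertical step contributes $\asymp e^{tW_N(z)}$, where $z$ is an end that it shares with a horizontal step. By \eqref{eq:Lambda} this is at most the contribution of that horizontal step.
\end{proof}

It remains to show that these local contributions are seen by the iterates of arcs. Call $x\in X$ \emph{trapped} if there is a finite set $V$ of vertices such that $\tf^Nx$ remains within bounded distance of the convex hull of $\tf^NV$ in $T$. Vertices are trapped, and so is any point that stays close to a trapped one.

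\begin{lemma}\label{lem:trapped}
Every lifted base point is trapped. Every pseudo-Anosov piece contains a generic horizontal segment with a lift whose ends are trapped.
\end{lemma}

\begin{proof}
A base point that is not a $\circ$-point lies on a piece $S$. Let $\beta,\beta'$ be boundary lines of a lift $\tS$, with stabilisers generated by $g,g'$. Let $Z_N$ be the convex hull of $\tf^N\{o,go,g'o\}$. Put $g_N=\tf^Ng\tf^{-N}$, and define $g'_N$ likewise. Then $Z_N$ contains $[o,g_No]$, so it meets the axis of $g_N$. In the same way it meets the axis of $g'_N$. The lines $\tf^N\beta$ and $\tf^N\beta'$ are deck translates of $\beta$ and $\beta'$, with stabilisers generated by $g_N$ and $g_N'$. So they lie at bounded Hausdorff distance from these two axes.

\emph{Case 1: $S$ is an identity piece.} As $\pi_1(S)$ is not abelian, we can choose $\beta,\beta'$ so that the axes of $g$ and $g'$ are disjoint. Let $u$ be a vertex on the shortest path between these axes. On $\tS$ the map $\tf^N$ agrees with a deck transformation $h_N$. Since $Z_N$ is connected and meets both translated axes, it contains $h_Nu$. Hence every point of $\tS$ is trapped.

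\emph{Case 2: $S$ is pseudo-Anosov.} Let $\beta$ be arbitrary. Follow a geodesic of $Y$ from $\beta$ towards another added point, and stop at the first added point $\beta'$ that it reaches. Call this geodesic $\zeta$. Affine maps preserve the condition that angles are at least $\pi$, so $\zeta_N=\tf^N\zeta$ is again a flat geodesic. No segment of $\zeta$ is vertical, since iteration would produce arbitrarily short saddle connections. So the length of $\zeta_N$ tends to infinity.

Let $b_N\in\tf^N\beta$ and $b'_N\in\tf^N\beta'$ be the ends of $\zeta_N$. Choose vertices $a_N,a'_N\in Z_N$ on the two axes. By Lemma~\ref{lem:flat}(b), the path $\zeta_N$ lies in a bounded neighbourhood of
\[
[b_N,b'_N]\subset[b_N,a_N]\cup[a_N,a'_N]\cup[a'_N,b'_N].
\]
The first and third sets on the right lie in bounded neighbourhoods of the two lines. By Lemma~\ref{lem:flat}(a), a point of $\zeta_N$ that is far from both ends in the flat metric is far from both lines in $X$. So there is $R$, independent of $N$, such that all points of $\zeta_N$ at flat distance at least $R$ from the ends lie in a bounded neighbourhood of $[a_N,a'_N]\subset Z_N$. Such points exist for large $N$. By Lemma~\ref{lem:flat}(b), all of $\zeta_N$ then lies in a bounded neighbourhood of $Z_N$.

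Thus every point of $\zeta$ is trapped. This includes its end on $\beta$, and therefore every point of $\beta$. Finally, slide a short non-singular part of $\zeta$ vertically onto a generic horizontal segment. The ends of this segment stay close to points of $\zeta$, so they are trapped.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $D_N=\sum_{\gamma\in\Delta'}\delta_t(A,P_{\phi^N\gamma})$. By Definition~\ref{def:geometric}, \eqref{eq:generator} and Lemma~\ref{lem:size},
\[
\delta_t(A,F^{mN}A)\asymp\epsilon_t(F^{mN}A)\asymp D_N .
\]
We claim that
\begin{equation}\label{eq:main}
D_N\asymp\sum_{s\in\mathcal L}e^{Nts}+\sum_S\rho_S(t)^N+N\sum_{C:\ k_C\ne0,\ t\omega_C=0}e^{Nts_C^-}.
\end{equation}
If there are no pieces and no annuli, then $f=\mathrm{id}$, and this is immediate from Lemma~\ref{lem:growth}(a). Assume that we are not in this case.

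For the upper bound, let $x,y$ be the ends of a lift of an arc of $\Delta'$. Join them by a finite chain of lifted base points in which any two consecutive points lie in a common lifted piece or annulus. A pair in an identity piece, or on one side of an annulus, stays close and contributes $\asymp e^{Nts}$ with $s\in\mathcal L$. The other pairs are estimated by Lemma~\ref{lem:growth}(b),(d). Now use \eqref{eq:Lambda} and Lemma~\ref{lem:growth}(a).

For the lower bound, we show that $\Lambda_N(x,y)\lesssim D_N$ whenever $x$ and $y$ are trapped. Choose one finite set $V$ that works for both points. The preimage of $\Delta'$ in $X$ is connected and contains all vertices. So $V$ lies in a finite connected union of lifts of arcs of $\Delta'$, say with ends $u_l,u'_l$. The union of the geodesics $[\tf^Nu_l,\tf^Nu'_l]$ is a subtree containing $\tf^NV$. A bounded neighbourhood of it is convex and contains $v(\tf^Nx)$ and $v(\tf^Ny)$, and hence contains $[\tf^Nx,\tf^Ny]$. By Lemmas~\ref{lem:measure}(a) and~\ref{lem:growth}(a),
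\[
\Lambda_N(x,y)\lesssim\sum_l\Lambda_N(u_l,u'_l)\lesssim D_N .
\]
By Lemma~\ref{lem:trapped} we may apply this to three kinds of pairs: a lifted base point $x=y$, the ends of a suitable horizontal segment in each pseudo-Anosov piece, and the pair $x^\pm$ of each annulus. By \eqref{eq:Lambda} and Lemma~\ref{lem:growth}(b),(c), every term on the right of \eqref{eq:main} is then $\lesssim D_N$. This proves the claim.

Finally, apply \eqref{eq:generator} to the generators $F^rA$ with $0\le r<m$. It shows that replacing the exponent $mN$ by $mN+r$ changes $\delta_t$ and $\epsilon_t$ by bounded factors. The theorem follows by taking the dominant terms of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(1) Lemma~\ref{lem:growth}(c) at $t=0$ gives $\rho_S(0)=\lambda_S$.

(2) Take
\[
P(q,y)=\prod_{s\in\mathcal L}(y^m-q^s)\prod_S\det\bigl(y^m-B_S(q)\bigr).
\]

(3) Let $a_S^+$ and $a_S^-$ be the largest and smallest averages of $n_E$ over the finitely many simple cycles of the transition graph. They are rational. Every path splits into simple cycles and a part of bounded length. Hence
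\[
ta_S^+\le\log\rho_S(t)\le ta_S^++\log\lambda_S\qquad(t\ge0),
\]
and the same holds with $a_S^-$ for $t\le0$. So the shifting numbers are $\frac1m\max(\mathcal L\cup\{a_S^+\}_S)$ and $\frac1m\min(\mathcal L\cup\{a_S^-\}_S)$.

(4) If $\xi_S=0$, we may take $\vartheta=0$. Then $\mu$ is constant and $\log\rho_S(t)=\log\lambda_S+\mu t$.

In general, $\log\rho_S$ is convex, being the limit of the convex functions $\frac1N\log\sum_{i,j}(B_S(e^t)^N)_{ij}$. It is real analytic because the Perron--Frobenius eigenvalue is simple. So it is strictly convex or affine. Suppose that it is affine. We show that $\xi_S=0$ by an argument of Liv\v{s}ic type.

By the bounds in (3), all cycles have the same average $a$. The graph is strongly connected, so there are real numbers $u_i$ with $n_E=a+u_i-u_j$ for every edge $E\colon i\to j$. Put $\psi=\vartheta_i-u_i$ on $R_i$. Then
\[
\psi\circ f=\psi+\mu-a
\]
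wherever both sides are defined. Iterating this equation defines a continuous function on each $f^n(R_i)$, $n\in\Z$. These functions agree at all points whose orbit avoids the sides of the rectangles, and such points are dense. So they glue to a continuous function $\psi$ on the open set $U=\bigcup_{n,i}f^n(R_i)$. Modulo $\Z$, the difference $\psi-\vartheta$ is locally constant. Therefore $\xi_S$ vanishes on all loops in $U$.

By Poincar\'e recurrence, the forward and backward orbits of almost every point both accumulate in $\bigcup R_i$. The vertical and horizontal leaves through such a point lie in $U$, since they are contracted by $f$ and $f^{-1}$ respectively. Every loop in $S^\circ$ is homotopic to a chain of segments of such leaves. Hence $\xi_S=0$.
\end{proof}

\section{Categorical entropy versus entropy on the Grothendieck group}

We use the following fact \cite[Lemma 4.3]{BB07}. A pseudo-Anosov map of a connected oriented surface, with stretch factor $\lambda$, has spectral radius at most $\lambda$ on first cohomology. Equality holds if and only if its foliations are orientable. In that case there is exactly one eigenvalue of modulus $\lambda$, and it is simple. Its eigenvector is then the class of $dx$, where $x$ is the horizontal flat coordinate.

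\begin{proof}[Proof of Theorem~\ref{thm:3}]
Every indecomposable object of $\per(A)$ is a string or band complex \cite{HKK17,OPS18}. So the classes $[Ae_\ell]$, $\ell\in\Delta$, generate $K_0$. They are independent, as one sees by applying $(A/\mathrm{rad}A)\otimes^{\mathbf L}_A-$.

Let $\Z_\eta$ be the local system of orientations of $\eta$. As in \cite{HKK17}, a graded arc $\gamma$ has a class $[\gamma]\in H_1(\Sigma,M_\circ;\Z_\eta)$: orient $\gamma$, and orient $\eta$ along it by rotating the tangent vector through $-\pi\theta$. The arcs of any admissible dissection give a basis of this group. Give each $\ell\in\Delta$ the phase $0$ at its crossing with $\Delta^*$. Counting crossings shows that
\[
[\gamma]=\sum_j(-1)^{d_j}[\ell_j],\qquad\text{while}\qquad [P_\gamma]=\sum_j(-1)^{d_j}[Ae_{\ell_j}].
\]
So $[P_\gamma]\mapsto[\gamma]$ defines an isomorphism $K_0\cong H_1(\Sigma,M_\circ;\Z_\eta)$. Evaluating on the basis $\Delta'$, we see that it identifies $[F^m]$ with $\phi_*$.

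Now use the exact sequence of the pair $(\Sigma,M_\circ)$ and the Mayer--Vietoris sequence of the decomposition, with real coefficients. Points, circles, annuli, identity pieces and all groups $H_0$ contribute only eigenvalues $\pm1$. Also $\rho([F])\geq1$, since $[F]$ is an automorphism of a non-zero lattice. Hence $\rho([F])^m$ is the maximum of $1$ and of the spectral radii $r_S$ of $f$ on $H^1(S;\R_\eta)$, where $S$ runs over the pseudo-Anosov pieces. By Theorem~\ref{thm:2}(1), it suffices to show that $r_S\le\lambda_S$, with equality exactly when $\xi_S$ is even.

Modulo $2$, the class $\xi_S$ is the difference of the orientation classes of $\eta$ and $\mathcal F$ on $S^\circ$. If $\eta|_S$ is orientable, the claim is the quoted fact. Otherwise $H^1(S;\R_\eta)$ is the anti-invariant part of the cohomology of the orientation double cover of $\eta|_S$. On this cover $f$ lifts to a pseudo-Anosov map with stretch factor $\lambda_S$. So $r_S\le\lambda_S$. Equality holds exactly when $\mathcal F$ becomes orientable on the cover and the deck involution sends $dx$ to $-dx$. This says that $\mathcal F$ and $\eta$ have the same orientation class on $S^\circ$.
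\end{proof}

\section{Examples and remarks}

\begin{example}\label{ex:serre}
By \cite[Corollary 5.4]{OPS18}, the functor $\tau=\mathbb S[-1]$ acts on graded arcs by rotating each $\partial_i$ one step in the negative direction, without changing phases outside the collars. So $\mathbb S$ is geometric. Let $m$ be a common multiple of the $m_i$. Then $s_i=m(1-\omega_i/m_i)$, and there is no pseudo-Anosov piece.

If $\chi(\Sigma)<0$, there is one identity piece, and its local shift is $m$ by Proposition~\ref{prop:shifts}(3). Theorem~\ref{thm:1} gives
\[
H_t(\mathbb S)=h_t(\mathbb S)=\max\{t,\ (1-\omega_1/m_1)t,\ \dots,\ (1-\omega_b/m_b)t\},
\]
whether or not $A$ is homologically smooth. The formula also holds for an annulus with two marked components, where the term $t$ is redundant because $\omega_1=-\omega_2$. In these cases all twist numbers are non-zero. So the polynomial entropy is $1$ if $t=0$, or if $H_t(\mathbb S)=t$ and some $\omega_i$ vanishes. It is $0$ otherwise.

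For a disc with at most one interior stop, $\mathcal L=\{s_1\}$ and $H_t(\mathbb S)=(1-\omega_1/m_1)t$. These are the cases that \cite{CES25} treats separately.
\end{example}

\begin{example}\label{ex:braid}
Let $A$ be the ungraded gentle algebra with quiver
\[
1\rightrightarrows2\longrightarrow3\rightrightarrows4\longrightarrow5\rightrightarrows6 .
\]
Its arrows are $a_i\colon i\to i+1$ for $1\le i\le5$ and $b_i\colon i\to i+1$ for $i=1,3,5$. Its relations are $b_1a_2$, $a_2b_3$, $b_3a_4$ and $a_4b_5$. The surface is a disc with three holes and one stop on each boundary component. The arcs $2j-1$ and $2j$ join the outer $\circ$-point to that of the $j$-th hole and pass on either side of the hole. Each hole has winding number $0$.

In genus zero, the boundary winding numbers determine the line field up to homotopy. So every braid permuting the holes lifts to a graded mapping class, and thus acts on $\per(A)$ \cite{HKK17}. Let $F$ be induced by the braid $\sigma_1\sigma_2^{-1}$, written in the standard generators, and take $m=3$.

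This braid is pseudo-Anosov, with one prong at each of the four boundary circles and no other singularities. The outer collar has twist number $0$, since the braid is conjugate to its inverse. The inner collars have winding number $0$. By Proposition~\ref{prop:shifts}(3) and Lemma~\ref{lem:growth}(d), all linear terms in Theorem~\ref{thm:1} are therefore at most $\log\rho_S(t)$.

On the boundary of each hole, $\xi_S$ takes the value $0-(-1)=1$. So it defines the cover that underlies the Burau representation. McMullen \cite[Section 11]{M00} computes the transition matrix of a lift of $\sigma_1\sigma_2^{-1}$ to this cover. Its characteristic polynomial is $y^2-(1+q+q^{-1})y+1$. Changing the lift corresponds to composing $F$ with a shift. For the appropriate shift, $e^{H_t(F)}$ is the larger root of this polynomial at $q=e^t$, that is,
\[
H_t(F)=\operatorname{arcosh}\bigl(\cosh t+\tfrac12\bigr).
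\]
This function is strictly convex, with shifting numbers $\pm1$ and with $H_0(F)=\log\frac{3+\sqrt5}2$. On the other hand, $\eta$ is orientable and the braid permutes a basis of $H_1(\Sigma;\Z)$, so $\rho([F])=1$. Thus the Gromov--Yomdin equality fails, in agreement with Theorem~\ref{thm:3}.
\end{example}

\begin{remark}
As in \cite{CES25}, all our algebras are finite dimensional. This is used in the bound $K$ for the increments \eqref{eq:increment} and in the bounded valence of $T$. Surfaces with fully wrapped boundary components are not treated here.
\end{remark}

\begin{thebibliography}{DHKK14}

\bibitem[BB07]{BB07} G. Band, P. Boyland, \emph{The Burau estimate for the entropy of a braid}, Algebr. Geom. Topol. 7 (2007).

\bibitem[BDL20]{BDL20} A. Bapat, A. Deopurkar, A. Licata, \emph{A Thurston compactification of the space of stability conditions}, arXiv:2011.07908.

\bibitem[BH95]{BH95} M. Bestvina, M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology 34 (1995).

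\bibitem[BH99]{BH99} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BL23]{BL23} H. Bae, S. Lee, \emph{Pseudo-Anosov autoequivalences arising from symplectic topology and their hyperbolic actions on stability conditions}, arXiv:2311.07339.

\bibitem[C25]{C25} T. Ciborski, \emph{Entropy and polynomial entropy of derived autoequivalences of derived discrete algebras}, arXiv:2508.05794.

\bibitem[CES25]{CES25} W. Chang, A. Elagin, S. Schroll, \emph{Entropy of the Serre functor for partially wrapped Fukaya categories of surfaces with stops}, arXiv:2508.14860.

\bibitem[Ch72]{Ch72} D. Chillingworth, \emph{Winding numbers on surfaces, I}, Math. Ann. 196 (1972).

\bibitem[DHKK14]{DHKK14} G. Dimitrov, F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).

\bibitem[F26]{F26} Y.-W. Fan, \emph{Categorical dynamics of abelian varieties}, arXiv:2610.02807.

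\bibitem[FF23]{FF23} Y.-W. Fan, S. Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. 428 (2023).

\bibitem[FFO21]{FFO21} Y.-W. Fan, L. Fu, G. Ouchi, \emph{Categorical polynomial entropy}, Adv. Math. 383 (2021).

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[He23]{He23} E. Heng, \emph{Categorification and dynamics in generalised braid groups}, arXiv:2307.13379.

\bibitem[HKK17]{HKK17} F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[K23]{K23} S. Kano, \emph{Train track combinatorics and cluster algebras}, arXiv:2303.03190.

\bibitem[LP20]{LP20} Y. Lekili, A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).

\bibitem[M00]{M00} C. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

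\bibitem[O25]{O25} S. Opper, \emph{Autoequivalences of Fukaya categories of surfaces and graded gentle algebras}, arXiv:2510.11543.

\bibitem[OPS18]{OPS18} S. Opper, P.-G. Plamondon, S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem[T88]{T88} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\bibitem[WZ26]{WZ26} D. Wu, N. Zhang, \emph{The global dimension function on stability manifolds}, arXiv:2608.28187.

\end{thebibliography}

\end{document}
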